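\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\K}{\mathbf K}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Oo}{\mathscr O}
\newcommand{\W}{\mathscr W}
\newcommand{\A}{\mathscr A}
\newcommand{\N}{\mathscr N}
\newcommand{\M}{\mathscr M}
\newcommand{\V}{\mathscr V}
\newcommand{\Cm}{\mathscr C}
\newcommand{\Eh}{\widehat{\mathscr E}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\sRHom}{\mathrm R\mathscr Hom}
\newcommand{\sExt}{\mathscr Ext}
\newcommand{\hh}{[\![\hbar]\!]}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\DL}{\mathcal D_{\mathrm{Lag}}}

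\title{Formality of Lagrangian D-branes via complex conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a holomorphic symplectic manifold, the square roots of the canonical bundles of compact K\"ahler Lagrangian submanifolds with clean pairwise intersections span a formal differential graded category. We give a short proof of this theorem of Mladenov. Quantising the manifold produces a Hodge filtration, quantising its complex conjugate produces the opposite filtration, and the sheaf of microfunctions links the two. The obstructions to formality then vanish because their weight is negative.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $X$ is a complex manifold of dimension $2n$ with a holomorphic symplectic form $\sigma$.

\subsection{Lagrangian D-branes}

An \emph{orientation} of a complex Lagrangian submanifold $L\subset X$ is a square root $K_L^{1/2}$ of its canonical bundle, regarded as a coherent sheaf on $X$. Given a collection $\mathfrak L$ of orientable Lagrangian submanifolds, let $\DL(\mathfrak L)$ be the dg category of all orientations of all its members, with morphism complexes $\RHom_{\Oo_X}(K_L^{1/2},K_M^{1/2})$.

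\begin{theorem}[Theorem \ref{formality}]\label{main}
If the members of $\mathfrak L$ are compact and K\"ahler, and any two of them intersect cleanly, then $\DL(\mathfrak L)$ is formal.
\end{theorem}

This is \cite[Theorem 1.1.1]{Ml26}, where $\mathfrak L$ is taken to be countable. The manifold $X$ need not be compact or K\"ahler, and triple intersections may be singular. We also recover the formality of the quantised category, \cite[Theorem 1.2.1]{Ml26}, as Corollary \ref{dq}.

\subsection{Quantisation and complex conjugation}

It is enough to treat finitely many objects. The proof then has three steps.
\begin{enumerate}
\item Quantisation deforms the category to a $\C\hh$-linear category $\mathcal Q$. Over $\K=\C(\!(\hbar^{1/2})\!)[\log\hbar]$ this comes from a $\C$-linear category $\mathcal B$, whose morphisms are computed by local systems on the pairwise intersections. The position of $H\mathcal Q$ in $H\mathcal B\otimes\K$ determines the Hodge filtration $F$.
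\item Quantising $\overline X$ leads to the same category $\mathcal B$, and determines $\overline F$. The reason is that the Dirac mass $\delta(t)$ solves both the holomorphic and the antiholomorphic equations of a quantised Lagrangian.
\item The first non-zero higher product $m_k$ of $\mathcal B$ therefore has a class in $F^0\cap\overline F{}^0$ of weight $2-k<0$. This class vanishes, and so does its counterpart for $\mathcal Q$.
\end{enumerate}
The substantial results we quote are all classical: Kadeishvili's theorem, the Hodge decomposition, the local theory of quantised contact transformations (Theorem \ref{qct}) and Egorov's theorem (Theorem \ref{egorov}).

\subsection{Context}

The case of one Lagrangian is in \cite{Ml24}, which introduced the use of quantisation for this problem. The argument in \cite{Ml26} passes through the perverse sheaf of a d-critical locus, the comparison theorem of Gunningham and Safronov \cite{GS}, the Behrend--Fantechi complex and the degeneration results of \cite{Ml24}. It then specialises to $\hbar=0$ using Kaledin classes, a Calabi--Yau structure and Hochschild homology. None of these is used here. In particular we avoid the identification of the quantised category with the virtual de Rham category \cite[Proposition 1.3.2]{Ml26}, which fails as stated for transverse intersections (Remark \ref{vir}).

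Several ideas are borrowed. That purity implies formality goes back to \cite{DGMS}; see \cite{CH} for a general form, and \cite{Kal,Lu} for the obstruction theory. Sections \ref{sec:qt} and \ref{sec:qo} follow Kashiwara, Polesello, D'Agnolo and Schapira \cite{Ka96,PS,DS,DK}. The connection in the $\hbar$-direction is central to \cite{GS}. The proof of Proposition \ref{hodge} is modelled on the treatment of Mazur's theorem in \cite[\S8]{BO}. Conjugating holonomic modules by means of distributions is Kashiwara's idea \cite{Ka87}, studied microlocally by Andronikof \cite{An}, and Lemma \ref{fio} is a local form of a theorem of Duistermaat and Singer \cite{DuS}. Related real and Hodge structures appear in \cite{CKNS,KS}, whose results we do not need.

\subsection{Plan}

Section \ref{sec:alg} proves the formality criterion behind step 3. Sections \ref{sec:dq} and \ref{sec:mic} carry out steps 1 and 2 for sheaves. Section \ref{sec:dg} passes to dg categories and concludes.

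\section{$A_\infty$-categories}\label{sec:alg}

\subsection{Isotopies and obstructions}

We work over a commutative $\mathbf Q$-algebra. By Kadeishvili's theorem, a dg category with free cohomology modules has a minimal model $m=m_2+m_3+\cdots$ on its cohomology $H$. This model is unique up to \emph{isotopy}, that is, up to an $A_\infty$-functor which is the identity on objects and in arity one. Formality means that $m$ is isotopic to $m_2$. Units may be ignored; see \cite{LH} for these facts.

Let $C^{k,j}(H)$ be the Hochschild cochains with $k$ inputs and internal degree $j$, with differential $\dH=[m_2,-]$. Thus $m_k\in C^{k,2-k}$. Every isotopy is the exponential of a coderivation $\eta=\eta_2+\eta_3+\cdots$ with $\eta_k\in C^{k,1-k}$, and it takes $m$ to $e^{\operatorname{ad}\eta}m$.

Call $m$ \emph{$k$-reduced} if $m_l=0$ for $3\le l<k$. Then $m_k$ is a cocycle. If $m_k=\dH\eta_{k-1}$, then $e^{\operatorname{ad}\eta_{k-1}}m$ is $(k+1)$-reduced. If this can be done for $k=3,4,\dots$ in turn, the product of the isotopies converges and $m$ is formal.

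\begin{lemma}\label{obs}
If $m$ and $m'$ are isotopic and $k$-reduced, then $m'_k-m_k$ is a coboundary.
\end{lemma}

\begin{proof}
We have $m'-m=(1+\frac12\operatorname{ad}\eta+\cdots)[\eta,m]$, and $\operatorname{ad}\eta$ raises arity. Hence $[\eta,m]$ vanishes in arity less than $k$ and equals $m'_k-m_k$ in arity $k$. Since $m$ is $k$-reduced, that component is $[\eta_{k-1},m_2]$.
\end{proof}

\begin{lemma}\label{finite}
Consider a dg category over a field of characteristic zero whose morphism complexes have finite-dimensional total cohomology. If its finite full subcategories are formal, then it is formal.
\end{lemma}

\begin{proof}
Take a $k$-reduced minimal model. The condition $\dH\eta_{k-1}=m_k$ is a system of linear equations, each with finitely many unknowns. Any finite subsystem concerns finitely many objects, so it is solvable by Lemma \ref{obs}. By linear algebra the whole system is solvable. Now increase $k$.
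\end{proof}

\subsection{A formality criterion}

Put $s=\hbar^{1/2}$, $R=\C[\![s]\!]$ and $\K=\C(\!(s)\!)[\log s]$. Let $V$ be a finite-dimensional vector space. An $R$-lattice $\Lambda\subset V(\!(s)\!)$ \emph{induces} the decreasing filtration
\[
F^pV=\{v\in V:\ \hbar^{-p}(v+O(s))\in\Lambda\text{ for some choice of the term }O(s)\},\qquad p\in\tfrac12\Z .
\]
Equivalently, $\Lambda$ has a basis $\hbar^{-p_a}(v_a+O(s))$, where $(v_a)$ is a basis of $V$ and $F^p$ is spanned by the $v_a$ with $p_a\ge p$. So this construction commutes with tensor products and Hom.

\begin{proposition}\label{criterion}
Let $(H,m)$ be a minimal $A_\infty$-category over $\C$ with finitely many objects and finite-dimensional morphism spaces. Suppose given decompositions $H^d=\bigoplus_{p+q=d}H^{p,q}$ with $p,q\in\frac12\Z$, and let $F$ and $\overline F$ be the decreasing filtrations by $p$ and by $q$. Let $\Lambda^+,\Lambda^-\subset H(\!(s)\!)$ be graded lattices inducing $F$ and $\overline F$. Assume that they carry minimal $A_\infty$-structures $m^\pm$ over $R$, each isotopic to $m$ over $\K$. Then $m$, $m^+$ and $m^-$ are formal.
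\end{proposition}

\begin{proof}
The space $C^{k,j}(H)$ is a sum of types $(p,q)$ with $p+q=j$, and the lattices $C^{k,j}(\Lambda^\pm)$ induce $F$ and $\overline F$ on it. The product $m_2=m_2^\pm$ is constant and belongs to both lattices. It therefore lies in $F^0\cap\overline F{}^0$, so it has type $(0,0)$ and $\dH$ preserves types.

Suppose that all three structures are $k$-reduced, with $k\ge3$. By Lemma \ref{obs}, $m_k^+-m_k$ is a coboundary over $\K$. So the constant coefficient of the Laurent series $m_k^+$ is cohomologous to $m_k$, and its other coefficients are coboundaries.

Let $\hbar^{-p}w$ be the leading term of $m_k^+$, so that $w\in F^p$. If $w$ is a coboundary, then $w=\dH v$ with $v\in F^p$, because $\dH$ preserves types. Choose an element $\hbar^{-p}(v+O(s))$ of $C^{k-1,2-k}(\Lambda^+)$ and subtract its coboundary from $m_k^+$. This removes the leading term and does not change the cohomology class of any coefficient.

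After finitely many such steps there is no pole, and the constant term lies in $F^0$. Hence $[m_k]\in F^0$. In the same way $[m_k]\in\overline F{}^0$. All types occurring here have $p+q=2-k<0$, so $[m_k]=0$.

Now every coefficient of $m_k^+$ is a coboundary. The procedure can thus be continued indefinitely, and it converges to show that $m_k^+\in\dH C^{k-1,2-k}(\Lambda^+)$. The same holds for $m_k^-$. We can therefore make all three structures $(k+1)$-reduced by isotopies over their own rings. The hypotheses persist, and we conclude by induction.
\end{proof}

\section{Deformation quantisation}\label{sec:dq}

Fix compact K\"ahler Lagrangian submanifolds $L_1,\dots,L_r$ with clean pairwise intersections, repetitions being allowed, and orientations $K_i^{1/2}$ of them. Global sheaves will live on the compact set $Z=\bigcup L_i$.

\subsection{Quantised transformations}\label{sec:qt}

Let $(x,t;\xi,\tau)$ be coordinates on $T^*(\C^n\times\C)$. Let $J$ be the open set $\tau\ne0$ of the projectivised cotangent bundle. It has coordinates $(x,y,t)$, where $y=\xi/\tau$, and contact form $dt+y\,dx$. It carries the sheaf $\Eh$ of formal microdifferential operators, filtered by order, with the formal adjoint $*$.

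Put $\hbar=\partial_t^{-1}$ and $y_l=\hbar\partial_l$, where $\partial_l=\partial/\partial x_l$. The operators of order $\le0$ commuting with $\hbar$ form the algebra $\W$ of series $\sum_{k\ge0}\hbar^kf_k(x,y)$. A \emph{quantised transformation} is a local isomorphism of filtered $\C$-algebras from $\Eh$ to itself which fixes $\hbar$, commutes with $*$, and acts on symbols by a contact transformation.

\begin{theorem}[\cite{Ka96}, {\cite[\S\S5, 8, 9]{PS}}]\label{qct}
Every germ of a transformation of $J$ preserving $dt+y\,dx$ underlies a quantised transformation. A quantised transformation above the identity is $\operatorname{Ad}(g)$ for a unique $g\in1+\hbar\W$ with $gg^*=1$.
\end{theorem}

A \emph{chart} is a local Darboux system $(x,y)$ on $X$ together with a continuous function $f$ on the corresponding part of $Z$ such that $df=-y\,dx$ on every $L_i$. Such an $f$ exists near any $z\in Z$: the primitives on $L_i$ and $L_j$ which vanish at $z$ agree on the manifold $L_i\cap L_j$ near $z$. It is unique up to a constant. A chart embeds its part of $Z$ in $J$ as the graph $t=f$, and we restrict sheaves to this graph.

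A change of Darboux coordinates lifts locally to a transformation preserving $dt+y\,dx$, uniquely up to a translation in $t$. Exactly one lift matches the two graphs, so these lifts satisfy the cocycle condition. On a fine enough atlas, Theorem \ref{qct} gives quantisations $\phi_{ab}$ of them, with
\[
\phi_{ab}\phi_{bc}=\operatorname{Ad}(g_{abc})\phi_{ac},\qquad g_{abc}g_{acd}=\phi_{ab}(g_{bcd})g_{abd}.
\]
The second identity follows from uniqueness. These data define the canonical algebroid, still denoted $\W$. A module over it is a family of modules in the charts, with $\phi_{ab}$-semilinear transition maps satisfying $\rho_{ab}\rho_{bc}=g_{abc}\rho_{ac}$. Since $g_{abc}\equiv1$ modulo $\hbar$, we have $\W/\hbar\W=\Oo_X|_Z$.

We also need the larger algebras
\[
\W_\K=\W\otimes_{\C\hh}\K,\qquad \A=\W_\K[t],
\]
where $[t,-]$ is the commutator of $\Eh$ on $\W$ and is $\hbar^2\partial_\hbar$ on $\K$. As $\phi_{ab}(t)-t\in\W$, the same data glue them to algebroids.

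\subsection{Quantised orientations}\label{sec:qo}

Fix $L=L_i$ and a chart. Call $P\in\hbar^{-1}(\W+\W t)$ \emph{admissible} if $P^*=-P$ and its symbol of order one vanishes on the graph of $f|_L$. The Hamiltonian field of this symbol then induces a vector field $\nu_P$ on $L$.

\begin{definition}
A \emph{quantisation} of $K_L^{1/2}$ is an $\hbar$-complete, $\hbar$-torsion-free $\W$-module $\N$ with an isomorphism $\N/\hbar\N\cong K_L^{1/2}$ and a compatible action of $t$ on $\N[\hbar^{-1}]$. Each admissible $P$ is required to preserve $\N$ and to act on $K_L^{1/2}$ as the Lie derivative along $\nu_P$.
\end{definition}

\begin{lemma}\label{quant}
A quantisation exists and is unique up to unique isomorphism.
\end{lemma}

\begin{proof}
The statement is local and invariant under quantised transformations. So assume that $L=\{y=0\}$ and $f|_L=0$. The operators $\partial_l$ and $\theta=\hbar^{-1}t-\frac12$ are admissible. We have $\nu_\theta=0$ and $[\theta,\hbar]=\hbar$.

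In any quantisation, $\theta$ acts on $\hbar^k\N/\hbar^{k+1}\N$ as multiplication by $k$. Hence $\ker\theta$ maps isomorphically to $K_L^{1/2}$, and $\N=(\ker\theta)\hh$. Functions of $x$ and the $\partial_l$ commute with $\theta$, so they act on $\ker\theta$ as they do on $K_L^{1/2}$. Therefore
\[
\N=\Oo_L\hh\,u,\qquad y_l=\hbar\partial_l,\qquad \theta=\hbar\partial_\hbar,
\]
where $u\in\ker\theta$ is the unique lift of $\sqrt{dx}$. This proves uniqueness.

For existence, define $\N$ by these formulas. The symbol of an admissible $P$ is $\tau(\sum a_ly_l+bt)$, where $a_l,b$ are functions of $(x,y)$. Lift them to self-adjoint elements of $\W$. Then
\[
P-\tfrac12\textstyle\sum(a_l\partial_l+\partial_la_l)-\tfrac12(b\theta+\theta b)
\]
is skew-adjoint of order $\le0$, hence of order $\le-1$. It thus maps $\N$ into $\hbar\N$, and so does $\theta$. Consequently $P$ acts modulo $\hbar$ as $\frac12\sum(a_l\partial_l+\partial_la_l)$ with $a_l=a_l(x,0)$. This is the Lie derivative of half-forms along $\nu_P=\sum a_l(x,0)\partial_l$.
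\end{proof}

Uniqueness supplies transition maps $\rho_{ab}$. It also gives $g_{abc}^{-1}\rho_{ab}\rho_{bc}=\rho_{ac}$, since both sides are $\phi_{ac}$-semilinear and induce the identity on $K_L^{1/2}$. We obtain global $\W$-modules $\N_i$ with $\N_i/\hbar\N_i=K_i^{1/2}$, and $\A$-modules $\M_i=\N_i\otimes_{\C\hh}\K$.

\subsection{Clean intersections}\label{sec:clean}

Let $S$ be a component of $L_i\cap L_j$, of codimension $c$ in $L_j$. Write $x=(x',x'')$ with $x'=(x_1,\dots,x_c)$, and split $y$ and $\partial$ likewise. Near any point of $S$ there is an \emph{adapted} chart, in which
\[
L_j=\{y=0\},\qquad L_i=\{x'=y''=0\},\qquad f=0\text{ on }L_i\cup L_j .
\]
Indeed, take $L_j$ as the zero section and $L_i$ as the graph of an exact form. By the Morse--Bott lemma its primitive can be taken to be $\frac12\sum_{l\le c}x_l^2$. Then replace $x'$ by $x'-y'$.

The module $\N_j$ has the generator $u_j$ of Lemma \ref{quant}, lifting $\sqrt{dx}$. To describe $\N_i$, use the quantised transformation
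\[
x'\mapsto y',\qquad y'\mapsto-x',\qquad \theta\mapsto\theta+\tfrac12\textstyle\sum_{l\le c}(x_l\partial_l+\partial_lx_l).
\]
It shows that $\N_i$ has a generator $u_i$ lifting $\sqrt{dy'dx''}$, with $x'u_i=y''u_i=0$ and $\theta u_i=\frac c2u_i$. It follows that $t$ kills
\[
v_j=\hbar^{-1/2}u_j\quad\text{and}\quad v_i=\hbar^{-(c+1)/2}u_i .
\]
The Koszul complex of $x',y''$ is a free resolution of $\N_i$ over $\W$. After the transformation above, this is the exactness of the ordinary Koszul complex of $y$ on total symbols. Since $\A=\bigoplus_kt^k\W_\K$, the Koszul complex of $x',\partial'',t$ is a free resolution of $\M_i=\A v_i$ over $\A$.

\begin{lemma}\label{local}
\begin{enumerate}
\item In an adapted chart, $\sRHom_\W(\N_i,\N_j)\simeq(\Omega_S^\bullet\hh,\hbar d)[-c]$. Let $e$ be the class of $1\in\Omega^0_S$.
\item Along $S$ we have $\sRHom_\A(\M_i,\M_j)\simeq\V[-c]$, where $\V$ is a $\C$-local system of rank one. Its image in $\sExt^c_{\W_\K}(\M_i,\M_j)=\K e$ is $\C\,\hbar^{c/2}e$.
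\item The monodromy of $\V$ is contained in $\{\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first complex is the Koszul complex of $x',\hbar\partial''$ on $\Oo_{L_j}\hh$, and $x'$ is a regular sequence defining $S$. This gives (1).

On $\M_j=\Oo_{L_j}(\!(s)\!)[\log s]\,v_j$ the operator $t$ acts as $\hbar^2\partial_\hbar$. It is surjective with kernel $\Oo_{L_j}v_j$. So the second complex is the Koszul complex of $x',\partial''$ on $\Oo_{L_j}v_j$, which is $\C_S[-c]$ by the Poincar\'e lemma. Its generator sends $v_i$ to $v_j$, whereas $e$ sends $u_i$ to $u_j$. This gives (2).

Modulo $\hbar$, the class $e$ is the section $\sqrt{dx}\,(\sqrt{dy'dx''})^{-1}(dx')^{-1}$ of
\[
\sExt^c_{\Oo_X}(K_i^{1/2},K_j^{1/2})=K_j^{1/2}\otimes K_i^{-1/2}\otimes\det N_{S/L_j}.
\]
Its square is $(dx'\,dy')^{-1}\in\det N_{S/L_j}\otimes\det N_{S/L_i}$. This is the trivialisation given by pairing the two normal bundles with $\sigma$, so it does not depend on the chart. By (2), the classes $e$ of two adapted charts differ by a complex constant. That constant has square $1$.
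\end{proof}

\subsection{The Hodge filtration}

Each $S$ is compact K\"ahler, and $\V$ is trivial on a double cover. So $H^\bullet(S,\V)$ has a Hodge decomposition, and $\mathbb H^\bullet(S,\Omega_S^{\ge p}\otimes\V)$ injects into it with image $F^p$. We give $H^d_{ij}=\mathrm{Ext}^d_\A(\M_i,\M_j)=\bigoplus_SH^{d-c}(S,\V)$ the decomposition
\begin{equation}\label{types}
H_{ij}^{p,q}=\bigoplus_SH^{p-c/2,\,q-c/2}(S,\V),\qquad p+q=d .
\end{equation}
By Lemma \ref{local}, $\mathrm{Ext}^d_{\W_\K}(\M_i,\M_j)=H^d_{ij}\otimes\K$.

\begin{proposition}\label{hodge}
The $\C\hh$-module $\mathrm{Ext}^d_\W(\N_i,\N_j)$ is free of finite rank. Its extension of scalars to $R$ is a lattice in $H^d_{ij}(\!(s)\!)$ inducing the filtration $F$ of \eqref{types}.
\end{proposition}

\begin{proof}
Fix $S$ and represent $\sRHom_\W(\N_i,\N_j)[c]$ on it by a complex $E$ of $\hbar$-torsion-free sheaves. Multiplication by $\hbar^{c/2}$ identifies $\mathscr H^0(E)$ with $\V\hh$. This accounts for the shift by $c/2$ in \eqref{types}, and we now use the unshifted filtration. For $p\in\Z$ define subcomplexes of $E[\hbar^{-1}]$ by
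\[
G_p^k=\{a\in\hbar^{k-p}E^k:\ da\in\hbar^{k-p+1}E^{k+1}\},\qquad N_p=G_p\cap E .
\]
The sheaf $\mathscr H^k(G_p)$ is the image of $\mathscr H^k(\hbar^{k-p}E)\to\mathscr H^k(\hbar^{k-p-1}E)$. The same holds for $N_p$, with negative exponents replaced by $0$. Both constructions therefore preserve quasi-isomorphisms, and can be computed locally on $(\Omega_S^\bullet\hh,\hbar d)$. We find
\[
G_p\simeq\hbar^{-p}\V\hh,\qquad N_p\simeq G_p\ \ (p\le0),\qquad N_p\simeq E\ \ (p\ge\dim S).
\]
The same local computation shows that $\hbar^{k-p}a\mapsto[a]$ is a quasi-isomorphism from $G_p/G_{p-1}$ to the complex $\mathscr H^\bullet(E/\hbar E)$ with its Bockstein differential. It also maps $N_p/N_{p-1}$ quasi-isomorphically to the part of degree $\ge p$.

The terms of this Bockstein complex are the $\Oo_S$-modules $\sExt^{c+\bullet}_{\Oo_X}(K_i^{1/2},K_j^{1/2})$. Adapted charts identify it $\Oo_S$-linearly with $\Omega_S^\bullet\otimes\V$, by the identity on $\V$. These identifications agree on overlaps, because $\V$ generates $\Omega_S^\bullet\otimes\V$ under $d$ and multiplication by functions.

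Writing $V=H^k(S,\V)$, we obtain a commutative diagram with exact rows
\[
\begin{array}{ccccc}
\mathbb H^k(N_{p-1})&\longrightarrow&\mathbb H^k(N_p)&\longrightarrow&\mathbb H^k(\Omega_S^{\ge p}\otimes\V)\\
\downarrow&&\downarrow&&\downarrow\\
\hbar^{1-p}V\hh&\hookrightarrow&\hbar^{-p}V\hh&\twoheadrightarrow&V .
\end{array}
\]
The right arrow is injective with image $F^pV$. Suppose that the left arrow is injective for all $k$, as it is for $p\le1$. The connecting maps of the bottom row vanish, hence so do those of the top row. So the top row is short exact and the middle arrow is injective.

By induction, $\mathbb H^k(E)$ is a lattice in $V(\!(\hbar)\!)$ whose intersection with $\hbar^{-p}V\hh$ is $\mathbb H^k(N_p)$. The coefficients of $\hbar^{-p}$ in this intersection form $F^pV$.
\end{proof}

\section{Microfunctions and complex conjugation}\label{sec:mic}

\subsection{The sheaf of microfunctions}

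Regard $\C^{n+1}$ as a real manifold, and embed $J$ in its cosphere bundle by means of the covectors $\operatorname{Re}(dt+y\,dx)$. Let $\Cm$ be the sheaf of $C^\infty$ microfunctions. Its stalk $\Cm_w$ consists of the distributions modulo those whose wave front set misses $w$. It is a module over the sheaf $\Psi$ of pseudodifferential operators modulo smoothing operators. We use the following standard facts.

\begin{theorem}[Egorov, H\"ormander; {\cite[\S\S25.2--25.3]{Ho}}]\label{egorov}
Above every germ $\chi$ of a real homogeneous canonical transformation there is a microlocally invertible classical Fourier integral operator $U$. It induces an isomorphism of the sheaves $\Cm$ above $\chi$. Conjugation by $U$ preserves $\Psi$, the order and the classical operators, and transports principal symbols by $\chi$. Such operators compose as their transformations do, and those above the identity lie in $\Psi$.
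\end{theorem}

Replace $(\xi,\tau)$ by $(\mathrm i\xi,\mathrm i\tau)$ in total symbols and sum asymptotically. This maps $\Eh$ to $\Psi$, with $\partial_l$ and $\partial_t$ going to the Wirtinger derivatives. Since $\tau>0$ on $J$, the Fourier multipliers $(\mathrm i\tau)^{-1/2}$ and $-\log(\mathrm i\tau)$ give meaning to $\hbar^{1/2}$ and $\log\hbar$. So $\A$ acts on $\Cm|_J$.

The conjugate algebra $\overline\A$, in the variables $\bar x,\bar t$, acts in the same way. The two actions commute by the Leibniz formula, because one has holomorphic and the other antiholomorphic symbols. Thus $\Cm$ is a module over $\A\otimes_\C\overline\A$.

\begin{lemma}\label{fio}
For every quantised transformation $\phi$ there is locally an invertible Fourier integral operator $U$, above the same transformation, with $\operatorname{Ad}(U)=\phi$ on $\A$ and $\operatorname{Ad}(U)=\bar\phi$ on $\overline\A$. It is unique up to a constant factor.
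\end{lemma}

\begin{proof}
Let $z_a$ run through $x_l,t,\partial_l,\partial_t$ and their conjugates. Their commutators are constants, and their symbols are complex-valued linear coordinates on the real cotangent bundle. An element of $\Psi$ commuting with every $z_a$ is a constant, since all first derivatives of its total symbol are rapidly decreasing. This proves uniqueness.

The transformation underlying $\phi$ preserves $\tau$ and the holomorphic Liouville form, hence also the real Liouville form. Choose $U$ above it by Theorem \ref{egorov}, and put $\psi=\operatorname{Ad}(U^{-1})\circ(\phi\otimes\bar\phi)$. Then $\psi$ preserves orders and principal symbols.

Suppose that each $\psi(z_a)-z_a$ has order at most $\operatorname{ord}(z_a)-k$, where $k\ge1$, and let $r_a$ be its symbol of that order. Since $\psi$ preserves commutators, $\{z_a,r_b\}=\{z_b,r_a\}$. By the Poincar\'e lemma on a fixed conic neighbourhood, $r_a=\{h,z_a\}$ with $dh$ homogeneous of degree $1-k$. If $k=1$, then $e^{\mathrm ih}$ is homogeneous of some complex degree. If $k>1$, we may take $h$ homogeneous of degree $1-k$. Multiply $U$ on the right by an operator with symbol $e^{\mathrm ih}$, respectively $1+\mathrm ih$. This replaces $k$ by $k+1$. Asymptotic summation yields a $U$ for which $\psi(z_a)=z_a$ for all $a$.

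If $\psi-\mathrm{id}$ lowers orders on $\Eh$ by $k$, its symbol is a derivation from holomorphic symbols to smooth ones. This derivation kills the coordinates, so it is zero by Taylor's formula. By induction $\psi=\mathrm{id}$ on $\Eh$. Finally, $\psi(\log\hbar)-\log\hbar$ and $\hbar^{-1/2}\psi(\hbar^{1/2})-1$ commute with every $z_a$ and have negative order, so they vanish. The same arguments apply to the conjugates.
\end{proof}

\subsection{The Dirac mass}

We write $\mathrm{Kos}(\,\cdots;-)$ for the Koszul cochain complex of commuting operators.

\begin{lemma}\label{dirac}
Take a chart with $L_j=\{y=0\}$ and $f|_{L_j}=0$, and a point $w=(x_0,0,0)$. The $\A$-linear map $\M_j\to\Cm$ given by $v_j\mapsto\delta(t)$ induces a quasi-isomorphism
\[
\mathrm{Kos}(t;\M_{j,w})\longrightarrow\mathrm{Kos}(t,\bar t,\partial_{\bar x};\Cm_w).
\]
The cohomology is $\Oo_{x_0}\delta(t)$, in degree $0$.
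\end{lemma}

\begin{proof}
The map exists because $t$ and the $\partial_l$ kill $\delta(t)$. Its image is killed by $\bar t$ and $\partial_{\bar x}$. The cohomology on the left is $\Oo_{x_0}v_j$, as we saw in Lemma \ref{local}. By the Dolbeault lemma for distributions, it suffices to show that $\mathrm{Kos}(t,\bar t;\Cm_w)$ has cohomology $\mathscr D'_{x_0}\delta(t)$ in degree $0$, where $\mathscr D'_{x_0}$ denotes germs of distributions in $x$.

Write $t=t_1+\mathrm it_2$, with dual variables $\tau_1,\tau_2$. Then $w$ is the direction $dt_1$, and we may use $t_1,t_2$ in place of $t,\bar t$. A distribution can always be divided by a real coordinate, so multiplication by a coordinate is surjective on microfunctions. It remains to compute two successive kernels.

Suppose that $t_2u=0$ in $\Cm_w$. After cutting off $u$, the function $\partial\hat u/\partial\tau_2$ decreases rapidly in a cone $|\xi|,|\tau_2|<\varepsilon\tau_1$. Integrating in $\tau_2$, so does $\hat u(\xi,\tau_1,\tau_2)-\hat u(\xi,\tau_1,0)$. Hence $u=u_1(x,t_1)\delta(t_2)$ in $\Cm_w$. This product is zero exactly when $u_1$ is zero as a microfunction at $w_1=(x_0,0;dt_1)$. So $\ker t_2$ is the space of microfunctions at $w_1$.

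Suppose next that $t_1u_1=0$ at $w_1$. After cutting off $u_1$, the function $\partial\hat u_1/\partial\tau_1$ decreases rapidly in a cone $|\xi|<\varepsilon\tau_1$. So $\hat u_1(\xi,\tau_1)$ tends, as $\tau_1\to\infty$, to a function $\hat g(\xi)$ of polynomial growth, and the difference decreases rapidly in the cone. Hence $u_1=g(x)\delta(t_1)$ at $w_1$. This is zero exactly when the distribution $g$ vanishes near $x_0$.
\end{proof}

\subsection{Conjugation}\label{sec:conj}

Refine the atlas so that Lemma \ref{fio} provides operators $U_{ab}$ for the $\phi_{ab}$. By uniqueness,
\[
U_{ab}U_{bc}=\gamma_{abc}\,g_{abc}\,\bar g_{abc}\,U_{ac}
\]
with locally constant $\gamma_{abc}\in\C^\times$, and $\gamma$ is a cocycle by associativity. We need not know its class. Let $\W^\dagger\subset\A^\dagger$ be the algebroids glued from $\overline\W\subset\overline\A$ by the data $(\bar\phi_{ab},\gamma_{abc}\bar g_{abc})$. Then $\Cm$ is a global $\A\otimes\A^\dagger$-module on $Z$.

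In each chart put $\mathscr T_j=\mathscr Hom_{\A\otimes\overline\A}(\M_j\otimes\overline\M_j,\Cm)$. By Lemma \ref{dirac} this is a local system of rank one on $L_j$, generated in the chart of that lemma by $v_j\otimes\bar v_j\mapsto\delta(t)$. Its transition maps satisfy the cocycle condition up to $\gamma$. Therefore
\[
\N_j^\dagger=\overline\N_j\otimes\mathscr T_j\quad\text{and}\quad\M_j^\dagger=\overline\M_j\otimes\mathscr T_j
\]
are global modules over $\W^\dagger$ and $\A^\dagger$. Evaluation gives a global morphism $\epsilon_j:\M_j\otimes\M_j^\dagger\to\Cm$.

\begin{proposition}\label{conj}
Composition with $\epsilon_j$ and with $\epsilon_i$ gives quasi-isomorphisms
\[
\sRHom_\A(\M_i,\M_j)\longrightarrow\sRHom_{\A\otimes\A^\dagger}(\M_i\otimes\M_j^\dagger,\Cm)\longleftarrow\sRHom_{\A^\dagger}(\M_j^\dagger,\M_i^\dagger).
\]
\end{proposition}

\begin{proof}
All three complexes vanish outside $L_i\cap L_j$. At a point of the intersection, use an adapted chart and the Koszul resolutions of \S\ref{sec:clean}. The left arrow is then obtained by applying $\mathrm{Kos}(x',\partial'';-)$ to the quasi-isomorphism of Lemma \ref{dirac}. For the right arrow, exchange $i$ with $j$ and the holomorphic variables with the antiholomorphic ones.
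\end{proof}

\begin{corollary}\label{opposite}
The module $\mathrm{Ext}^d_{\W^\dagger}(\N_j^\dagger,\N_i^\dagger)$ is free of finite rank. After renaming $\bar\hbar$ as $\hbar$, its extension of scalars to $R$ is a lattice in $H^d_{ij}(\!(s)\!)$ inducing the filtration $\overline F$ of \eqref{types}.
\end{corollary}

\begin{proof}
Locally, the modules $\N^\dagger$ and $\M^\dagger$ are those of Section \ref{sec:dq} for the manifold $(\overline X,\bar\sigma)$. So parts (1) and (2) of Lemma \ref{local} hold for them, with the same $c$. By Proposition \ref{conj}, the local system in part (2) is again $\V$. The proof of Proposition \ref{hodge} uses only these facts. It now applies with antiholomorphic forms on $S$, whose filtration by degree gives $\overline F$.
\end{proof}

\section{Differential graded categories}\label{sec:dg}

\subsection{The quantised categories}

We use the usual dg enhancements of derived categories, to which derived functors lift. Define dg categories with objects $1,\dots,r$ by
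\begin{align*}
\mathcal Q(i,j)&=\RHom_\W(\N_i,\N_j),&\mathcal B(i,j)&=\RHom_\A(\M_i,\M_j),\\
\mathcal Q^\dagger(i,j)&=\RHom_{\W^\dagger}(\N_j^\dagger,\N_i^\dagger),&\mathcal B^\dagger(i,j)&=\RHom_{\A^\dagger}(\M_j^\dagger,\M_i^\dagger).
\end{align*}
Those on the left are $\C\hh$-linear and those on the right are $\C$-linear. Let $\mathcal D$ be the dg category spanned by the sheaves $K_i^{1/2}$.

\begin{proposition}\label{cats}
There are quasi-isomorphisms, equal to the identity on objects,
\[
\mathcal Q\otimes^{\mathrm L}_{\C\hh}\C\simeq\mathcal D,\qquad
\mathcal Q\otimes_{\C\hh}\K\simeq\mathcal B\otimes\K,\qquad
\mathcal Q^\dagger\otimes_{\C\hh}\K\simeq\mathcal B^\dagger\otimes\K,\qquad
\mathcal B\simeq\mathcal B^\dagger .
\]
On cohomology they induce the identifications used above.
\end{proposition}

\begin{proof}
The first comes from derived reduction modulo $\hbar$, which takes the Koszul resolution of $\N_i$ to that of $K_i^{1/2}$.

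For the second, extension and restriction of scalars map both sides to the dg category spanned by the $\M_i$ over $\W_\K$. These functors are quasi-isomorphisms on the complexes $\sRHom$, by the Koszul resolutions and Lemma \ref{local}. Since $Z$ is compact, $\mathrm R\Gamma$ commutes with the flat extension to $\K$. The third is proved in the same way.

For the last we use a standard device \cite{Ke}. Compute $\mathcal B$ and $\mathcal B^\dagger$ with injective resolutions $I_i$ of $\M_i$ and $I_i^\dagger$ of $\M_i^\dagger$, and let $I$ be an injective resolution of $\Cm$. The complexes $T(i,j)=\mathrm{Hom}(I_i\otimes I_j^\dagger,I)$ form a $\mathcal B^\dagger$-$\mathcal B$-bimodule, and the $\epsilon_i$ lift to cycles in $T(i,i)$. Form the dg category whose morphisms from $i$ to $j$ are the matrices
\[
\begin{pmatrix}a^\dagger&b\\0&a\end{pmatrix},\qquad a^\dagger\in\mathcal B^\dagger(i,j),\quad b\in T(i,j)[-1],\quad a\in\mathcal B(i,j).
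\]
Its differential is the internal one plus the graded commutator with $\left(\begin{smallmatrix}0&\epsilon\\0&0\end{smallmatrix}\right)$. It projects onto $\mathcal B$ and onto $\mathcal B^\dagger$. Up to shift, the two kernels are the cones of $\mathcal B^\dagger(i,j)\to T(i,j)$ and $\mathcal B(i,j)\to T(i,j)$. They are acyclic by Proposition \ref{conj}.
\end{proof}

\subsection{Formality}

\begin{theorem}\label{formality}
For any collection $\mathfrak L$ of orientable compact K\"ahler Lagrangian submanifolds of $X$ with clean pairwise intersections, $\DL(\mathfrak L)$ is formal.
\end{theorem}

\begin{proof}
The objects are coherent sheaves with compact support, so their Ext spaces are finite-dimensional. By Lemma \ref{finite} it suffices to show that $\mathcal D$ is formal, for any finite choice of objects.

Let $(H,m)$ be a minimal model of $\mathcal B$, with the decomposition \eqref{types}. By Proposition \ref{hodge} and Corollary \ref{opposite}, $\mathcal Q$ and $\mathcal Q^\dagger$ have free cohomology, and hence have minimal models. Extending scalars to $R$ gives structures $m^\pm$ on lattices $\Lambda^\pm\subset H(\!(s)\!)$ which induce $F$ and $\overline F$. By Proposition \ref{cats}, both are isotopic to $m$ over $\K$. Proposition \ref{criterion} shows that $m^+$ is formal. Its reduction modulo $s$ is a minimal model of $\mathcal D$, so $\mathcal D$ is formal.
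\end{proof}

The modules $\N_i[\hbar^{-1}]$ are the quantised orientations of \cite{DS,Ml26}. The monodromy parameter in \cite{Ml26} changes only the action of $t$, and not the underlying $\W[\hbar^{-1}]$-module. So they span the category denoted there by $\mathcal{DQ}_{\mathfrak L}$.

\begin{corollary}\label{dq}
Under the same hypotheses, $\mathcal{DQ}_{\mathfrak L}$ is formal over $\C(\!(\hbar)\!)$.
\end{corollary}

\begin{proof}
By Lemma \ref{finite} it suffices to show that $\mathcal Q$ is formal. It becomes formal over $R$, so by Lemma \ref{obs} each successive obstruction is a coboundary over $R$. It is then a coboundary over the direct summand $\C\hh$.
\end{proof}

\begin{remark}\label{vir}
The virtual de Rham category of \cite{Ml26} is built from Dolbeault resolutions of the sheaves $\sExt^\bullet_{\Oo_X}(K_i^{1/2},K_j^{1/2})$, composed by the Yoneda product of sheaves. Its formality needs no quantisation. On a component $S$ of $L_i\cap L_k$ the target of this product is locally free, so products through $L_j$ vanish unless $S\subset L_j$. Restricting forms to the components $S$ is therefore a multiplicative quasi-isomorphism onto the bicomplexes of smooth $\V$-valued forms. There the $\partial\bar\partial$-lemma argument of \cite{DGMS} applies, as in \cite{Ml26}.

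That category is not a model of $\mathcal{DQ}_{\mathfrak L}$ in general. Let $L_1,L_2$ be smooth rational curves on a K3 surface, meeting transversally in one point. The composition $1\to2\to1$ is zero in the virtual de Rham category, because $\sExt^2_{\Oo_X}(K_1^{1/2},K_1^{1/2})=0$. It is non-zero in $H\mathcal D$ by Serre duality. Since $H\mathcal Q$ is free, it is also non-zero in $H\mathcal Q[\hbar^{-1}]$.
\end{remark}

\end{document}
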